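# Lax embeddings of buildings of type $\mathsf F_4$ in buildings of type $\mathsf E_6$

Claude

*Autonomous unpublished manuscript*

**Abstract** De Schepper, Sastry and Van Maldeghem proved that a symplectic metasymplectic space fully embedded in the geometry $\mathsf E_{6,1}(\mathbb K)$ arises from a symplectic polarity. We drop the fullness assumption and allow all thick metasymplectic spaces. We show that an embedding which sends symplecta into singular subspaces, and whose image lies in no quad and no singular subspace, is a classical embedding followed by a field extension. We then determine exactly for which metasymplectic spaces the condition on the symplecta is automatic, and construct non-standard embeddings of all the others. In the symplectic case, the condition is automatic if, and only if, the characteristic is not 2. The positive results extend to $\mathsf E_{7,1}(\mathbb K)$.

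## 1 Introduction

There are three classical ways to find a building of type $\mathsf F_4$ in one of type $\mathsf E_6$. Each gives a metasymplectic space whose lines are full lines of the geometry $\mathsf E_{6,1}$:

1. the absolute geometry of a symplectic polarity;
2. the absolute geometry of a Hermitian polarity;
3. in characteristic 2, a subgeometry of mixed type of the first example.

De Schepper, Sastry and Van Maldeghem [4, Theorem 3] showed that every *full* embedding of a symplectic metasymplectic space in $\mathsf E_{6,1}(\mathbb K)$ is as in (1). In [5] they went on to classify the full embeddings of arbitrary thick metasymplectic spaces in $\mathsf E_{7,1}(\mathbb K)$, which contains $\mathsf E_{6,1}(\mathbb K)$, apart from those inside a singular subspace. Related results on full embeddings in $\mathsf E_{8,8}(\mathbb K)$ are in [6, 10].

As noted in [4], fullness cannot simply be omitted, because one may restrict to a subfield. This raises the question whether subfields are the only obstruction. For polar spaces in projective spaces, such *lax* embeddings were studied by Steinbach [13] and by Thas and Van Maldeghem [14].

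In this paper we answer the question for every thick metasymplectic space. Embeddings into one quad or one singular subspace must be set aside, since generic projection produces them in abundance (Remark 8.4). For the remaining embeddings, the answer is positive for the spaces in (1) in characteristic different from 2, and for the spaces in (2). It is negative for the spaces in (1) and (3) in characteristic 2, even over finite fields. In all cases, a simple condition on the symplecta characterises the embeddings that come from a subfield.

From [4, Section 7] we take the idea of attaching a quad to each point of the embedded space. The arguments there rely on fullness and ours are different: we use convexity, and a variant of Tits' rigidity theorem [16, Theorem 4.1.1].

## 2 Preliminaries and main results

We refer to [1, 16] for buildings, and use the Bourbaki labelling. As in [4], the elements of types $1,\dots,6$ of the building of type $\mathsf E_6$ over a field $\mathbb K$ are the *points, 5-spaces, lines, planes, 4-spaces* and *quads* of the geometry $\mathsf E_{6,1}(\mathbb K)$. We write $G(\mathbb K)$ for the adjoint group of its linear type-preserving automorphisms. We also call the symplecta of $\mathsf E_{7,1}(\mathbb K)$ *quads*. The elements of type 7 of the latter geometry are the *paras*; they are isomorphic to $\mathsf E_{6,1}(\mathbb K)$.

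Throughout, $\Gamma$ is a thick metasymplectic space. By [16, Theorem 10.2], its building is determined by a field $\mathbb F$ and an $\mathbb F$-algebra $\mathbb A$ of one of the following kinds:

- $\mathbb A=\mathbb F$, of characteristic different from 2;
- a separable quadratic extension of $\mathbb F$;
- a quaternion or octonion division algebra;
- a field of characteristic 2 with $\mathbb A^2\subseteq\mathbb F\subseteq \mathbb A$ (the *inseparable* case).

The building gives two spaces: $\mathsf F_{4,1}(\mathbb F,\mathbb A)$, with planes over $\mathbb F$, and $\mathsf F_{4,4}(\mathbb F,\mathbb A)$, with planes over $\mathbb A$. In the inseparable case, $\mathsf F_{4,4}(\mathbb F,\mathbb A)\cong\mathsf F_{4,1}(\mathbb A,\mathbb F^{1/2})$ and $\mathsf F_{4,1}(\mathbb F,\mathbb A)\cong\mathsf F_{4,4}(\mathbb A^2,\mathbb F)$.

**Notation and Terminology**

- A *morphism* $\varepsilon:\Gamma\to\Delta$, where $\Delta$ is $\mathsf E_{6,1}(\mathbb K)$ or $\mathsf E_{7,1}(\mathbb K)$, is a map on points which sends each line injectively into a line.
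- A morphism is an *embedding* if it is injective and sends no point off a line $L$ into the line containing $\varepsilon(L)$. These are the point-line-embeddings of [4]. An embedding is *full* if it maps lines onto lines.
- A morphism is *degenerate* if its image lies in a quad or in a singular subspace.
- A symplecton is *singular* (for $\varepsilon$) if its image lies in a singular subspace.
- A *model space* is a space $\mathsf F_{4,4}(\mathbb F,k)$ with $k$ commutative. It is *symplectic* if $k=\mathbb F$, and *Hermitian* if $k/\mathbb F$ is separable quadratic.

For each model space we fix its classical full embedding $\varepsilon_0$ in $\mathsf E_{6,1}(k)$. It is given by (1), by (2), or, in the inseparable case, by the inclusion $\mathsf F_{4,4}(\mathbb F,k)\subseteq\mathsf F_{4,4}(k,k)$; see [4, 15] and [16, 10.3]. Its symplecta span distinct 5-spaces. For a field embedding $\tau:k\to\mathbb K$, let $\varepsilon_\tau$ be $\varepsilon_0$ followed by the induced inclusion $\mathsf E_{6,1}(k)\to\mathsf E_{6,1}(\mathbb K)$. The embeddings $g\circ\varepsilon_\tau$, with $g\in G(\mathbb K)$, are called *standard*. They are non-degenerate and all their symplecta are singular.

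**Theorem 1** *Let $\varepsilon:\Gamma\to\mathsf E_{6,1}(\mathbb K)$ be a non-degenerate morphism all of whose symplecta are singular. Then $\Gamma$ is a model space and $\varepsilon=g\circ\varepsilon_\tau$, for a unique field embedding $\tau$ and a unique $g\in G(\mathbb K)$.*

**Theorem 2** *The following are equivalent.*

*(a) For every field $\mathbb K$, every morphism $\Gamma\to\mathsf E_{6,1}(\mathbb K)$ is degenerate or standard.*

*(b) For every field $\mathbb K$, every embedding $\Gamma\to\mathsf E_{6,1}(\mathbb K)$ is degenerate or standard.*

*(c) $\Gamma$ is not isomorphic to a space $\mathsf F_{4,1}(\mathbb F,\mathbb A)$ with $\mathbb A$ associative.*

*If $\Gamma$ is finite and (c) fails, then (b) fails for some finite field $\mathbb K$.*

Among the model spaces, (c) holds precisely for the Hermitian ones and for the symplectic ones of characteristic different from 2. In the setting of [4] we obtain the following.

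**Corollary 3** *Let $\Gamma=\mathsf F_{4,4}(\mathbb F,\mathbb F)$ be embedded in $\Delta=\mathsf E_{6,1}(\mathbb K)$, but not in a quad or a singular subspace. If $\operatorname{char}\mathbb F=2$, assume also that its symplecta are singular. Then there is a unique symplectic polarity of $\Delta$ for which the points and lines of $\Gamma$ are absolute, and $\Gamma$ is the subgeometry of the absolute geometry defined over a subfield isomorphic to $\mathbb F$. The additional assumption is needed for every field $\mathbb F$ of characteristic 2.*

This contains [4, Theorem 3], given that the symplecta of a full embedding are entire 5-spaces [4, Proposition 7.4]. We also prove a lax result in the setting of [5].

**Theorem 4** *Let $\varepsilon:\Gamma\to\mathsf E_{7,1}(\mathbb K)$ be a non-degenerate morphism. Suppose that $\Gamma$ satisfies (c), or that all symplecta are singular. Then $\varepsilon$ is a standard embedding in a para.*

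We do not classify the degenerate morphisms, nor those with a non-singular symplecton. For the latter we determine exactly which spaces $\Gamma$ admit one.

## 3 Outline of the paper

Section 4 collects known facts. In Section 5 we study the image of one symplecton, and show that it is singular when (c) holds. In Section 6 we prove that a non-degenerate morphism with singular symplecta attaches a quad to every point. In Section 7 these quads turn the morphism into a distance-preserving map on chambers, and rigidity yields Theorem 1. Section 8 contains the counterexamples, obtained by projecting $\mathsf E_{7,1}$ into $\mathsf E_{6,1}$. Theorem 4 is proved in Section 9.

## 4 Some basic properties of the geometries

We view $\Delta$ in its usual projective space $\mathbb P(V)$. For the first fact, see [4, Section 4.2] and [9, Section 2].

**Fact 4.1** *Let $\Delta$ be $\mathsf E_{6,1}(\mathbb K)$ or $\mathsf E_{7,1}(\mathbb K)$.*

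*(i) The points equal or collinear to a given point form a subspace. Pairwise collinear points span a singular subspace.*

*(ii) Two non-collinear points with more than one common neighbour lie in a unique quad, which contains all their common neighbours. A quad is a subspace, and is a hyperbolic quadric in a projective 9-space.*

*(iii) One family of maximal singular subspaces of a quad consists of 4-spaces (elements of type 5), which are maximal in $\Delta$. The members of the other family are called $4'$-spaces. Each $4'$-space lies in a unique quad.*

*(iv) In $\mathsf E_{6,1}(\mathbb K)$, two distinct quads meet in a point or in a 4-space. In $\mathsf E_{7,1}(\mathbb K)$, each singular 5-space lies in a unique para, and two distinct quads lie in at most one para.*

In $\Gamma$, we write $x\perp y$ if $x$ and $y$ are equal or collinear, and $X^\perp$ for the set of points $y$ with $x\perp y$ for all $x\in X$. Non-collinear points are symplectic, special or opposite. For the next fact, see [3] and [4, Section 5.1].

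**Fact 4.2** *(i) The lines through a point $x$ are the points of a thick dual polar space $\operatorname{Res}(x)$ of rank 3, whose quadrangles correspond to the symplecta through $x$. Points other than $x$ on two of these lines are collinear, symplectic or special according as the lines have distance 1, 2 or 3 in $\operatorname{Res}(x)$.*

*(ii) The planes and symplecta through a line form a projective plane.*

*(iii) Let $v$ be a point outside a symplecton $S$, collinear with all points of a line $L\subseteq S$. Then $v$ is collinear or symplectic to the points of $L^\perp\cap S$, and special to the other points of $S$.*

*(iv) The graph on the symplecta, adjacent when they share a plane, is connected.*

**Fact 4.3** *Let $\Omega$ be $\Gamma$, a symplecton, a point residue, or a quadrangle of a point residue.*

*(i) One or all points of each line are non-opposite a given point. If $x,y$ are opposite and $L$ is a line through $x$, then there is a line $M$ through $y$ opposite $L$, that is, such that non-opposition is a bijection between $L$ and $M$. Hence collinear points have a common opposite, and the opposition graph is connected.*

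*(ii) If $\Omega\neq\Gamma$, then the points not opposite a given point form a maximal proper subspace of $\Omega$.*

Part (ii) is standard for polar spaces; for dual polar spaces see [2] or [12, Lemma 6.1].

**Fact 4.4** ([16, Section 8.6]; see also [7, 11]) *Suppose the planes of $\Gamma$ are defined over a field $k$. Then each symplecton $S$ has a full embedding in a projective space $\mathbb P(U)$ over $k$ such that every full projective embedding of $S$ is induced by a semilinear map from $U$. The space $U$ carries a reflexive sesquilinear form $f$, and for each point $p$ of $S$ the set $p^\perp\cap S$ spans the hyperplane $f(p,\cdot)=0$.*

For Hermitian $\Gamma$, and for symplectic $\Gamma$ of characteristic different from 2, this is the natural embedding, with $\dim U=6$. For $\mathsf F_{4,1}(\mathbb F,\mathbb A)$ with $\mathbb A$ not inseparable, $S$ is a quadric and $f$ is symmetric and non-degenerate, with $\dim U=6+\dim_{\mathbb F}\mathbb A$.

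## 5 The image of a symplecton

In Sections 5 and 6, $\Delta$ is either of the geometries in Fact 4.1, and $\varepsilon:\Gamma\to\Delta$ is a morphism. For points $x,y$ of $\Gamma$ we write $x\sim y$ if $\varepsilon(x)$ and $\varepsilon(y)$ are equal or collinear. For a set $X$ of points of $\Gamma$, we denote by $[X]$ the projective span of $\varepsilon(X)$.

Since $\varepsilon$ is injective on lines, the preimage of a subspace is a subspace. In particular $\{y: y\sim x\}$ is a subspace of $\Gamma$ for each $x$.

**Lemma 5.1** *Let $S$ be a non-singular symplecton. Then $\varepsilon(S)$ lies in a quad, and for $x,y\in S$ we have $x\sim y$ if, and only if, $x\perp y$.*

*Proof* By Fact 4.3(ii), the set $\{y\in S:y\sim x\}$ is either $x^\perp\cap S$ or $S$. If it is $S$ for one point $x$, then it is $S$ for each point of $S\setminus x^\perp$, and so for all points by Fact 4.3(i). This would make $S$ singular, which proves the second assertion.

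Take non-collinear $x,y\in S$. The set $x^\perp\cap y^\perp$ contains a line, so by Fact 4.1(ii) there is a quad containing the images of $x$, $y$ and $x^\perp\cap y^\perp$. These points generate $x^\perp\cap S$, and then $S$. □

The next lemma is in the spirit of [13]. We include a short proof.

**Lemma 5.2** *Let $S$ be a symplecton such that, for all $p,u\in S$,*
$$\varepsilon(u)\in[p^\perp\cap S]\ \Longrightarrow\ u\perp p.\tag{1}$$
*Then the planes of $\Gamma$ are defined over a field $k$, and $\varepsilon|_S$ is induced by a map $\lambda:U\to V$ which is semilinear with respect to a field embedding $k\to\mathbb K$.*

*Proof* Distinct points of $S$ have distinct perps, so (1) shows that $\varepsilon$ is injective on $S$. For a triangle in a plane of $S$, there is a point collinear with exactly two of its vertices. So (1) also shows that triangles are mapped to triangles.

Hence the image of each plane $\pi$ of $S$ is a subplane of the plane $[\pi]$. In suitable coordinates it consists of the points defined over a subfield $k$ of $\mathbb K$. This subfield consists of $0$, $1$ and the cross-ratios on the image of any line of $\pi$, so it does not depend on $\pi$.

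Let $Z$ be a point, line or plane of $S$. Call a *form* of $Z$ the $k$-span of a basis of the vector space underlying $[Z]$, provided its non-zero vectors represent exactly the points of $\varepsilon(Z)$. The group $\mathbb K^\times/k^\times$ acts regularly on the forms of $Z$. For $Z'\subseteq Z$, intersection gives an equivariant bijection from the forms of $Z$ to those of $Z'$. Thus the pairs consisting of some $Z$ and a form of $Z$ are the vertices of a covering of the building of $S$.

This building has rank 3, so it is simply connected. We can therefore choose forms $F_Z$ with $F_{Z'}\subseteq F_Z$ whenever $Z'\subseteq Z$. Then $p\mapsto F_p$ is a full embedding of $S$ in the projective space of the $k$-vector space $\sum_pF_p\subseteq V$. Now apply Fact 4.4. □

**Proposition 5.3** *If some symplecton is not singular, then $\Gamma\cong\mathsf F_{4,1}(\mathbb F,\mathbb A)$ with $\mathbb A$ associative.*

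*Proof* Let $S$ be non-singular, and let $Q$ be the quad of Lemma 5.1, with quadratic form $q$ and bilinear form $\beta$. By that lemma, (1) holds. So Lemma 5.2 gives a field $k$ and a map $\lambda$, semilinear with respect to some $\tau:k\to\mathbb K$. Put $b(u,v)=\beta(\lambda u,\lambda v)$. If $u,v$ represent points of $S$, then $b(u,v)=0$ exactly when these points are equal or collinear in $S$.

Suppose $\Gamma$ is Hermitian, or symplectic of characteristic different from 2. Then there are vectors $u,v$ representing non-collinear points such that $u+v$ also represents a point of $S$. This gives $b(u,v)=q(\lambda(u+v))-q(\lambda u)-q(\lambda v)=0$, a contradiction.

Suppose $\Gamma=\mathsf F_{4,1}(\mathbb F,\mathbb A)$ with $\mathbb A$ octonion. For $u$ representing a point, $b(u,\cdot)$ is non-zero and vanishes on the hyperplane $f(u,\cdot)=0$. Hence $b(u,\cdot)=c_u\,\tau(f(u,\cdot))$, where $c_u\neq0$ depends only on the point. By symmetry $c_u=c_v$ for non-collinear points, so $c_u$ is constant. The Gram matrix of $b$ on a basis of $U$ consisting of such vectors then has rank 14. But $\beta$ has rank 10, a contradiction.

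The only other spaces with planes over a field are those in the statement. □

## 6 The relation of $\Gamma$ with the quads of $\Delta$

**Standing hypothesis.** In this section all symplecta are singular. So $x\sim y$ whenever $x$ and $y$ are collinear or symplectic.

### 6.1 Regular points

**Definition 6.1** A point $x$ is *regular* if $x^\perp$ contains a special pair $\{y,z\}$ with $y\not\sim z$.

**Lemma 6.2** *Let $x$ be regular.*

*(i) Every special pair $\{y,z\}\subseteq x^\perp$ satisfies $y\not\sim z$.*

*(ii) There is a unique quad $Q_x$ containing $\varepsilon(x^\perp)$.*

*(iii) Let $x\in L\subseteq\pi\subseteq S$ be a chamber. Then $[\pi]$ is a plane, and $[L^\perp]$ and $[x^\perp\cap S]$ are maximal singular subspaces of $Q_x$ which meet in a 3-space.*

*Proof* (i) Let $N,N'$ be lines through $x$. Whether $y\sim z$ holds for $y\in N\setminus\{x\}$ and $z\in N'\setminus\{x\}$ depends only on $N$ and $N'$; if so, write $N\sim N'$. The set $\{N':N'\sim N\}$ is a subspace of $\operatorname{Res}(x)$. It contains the set $H_N$ of lines not opposite $N$, so it is either $H_N$ or everything. As in Lemma 5.1, the same alternative holds for all $N$, and by regularity it is the first.

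(ii) Let $\{y,z\}\subseteq x^\perp$ be special, and put $N=xy$ and $N'=xz$. The set $H_N\cap H_{N'}$ is not empty, so $\varepsilon(y)$ and $\varepsilon(z)$ lie in a unique quad $Q$. The lines through $x$ that are mapped into $Q$ form a subspace $Y$ of $\operatorname{Res}(x)$, containing $N$, $N'$ and $H_N\cap H_{N'}$.

Each line of $\operatorname{Res}(x)$ through $N$ or $N'$ meets $H_N\cap H_{N'}$. So $Y$ contains all neighbours of $N$ and of $N'$. Each quadrangle through $N$ contains a neighbour of $N'$, and this is not a neighbour of $N$. By Fact 4.3(ii) the quadrangle lies in $Y$. Thus $Y\supseteq H_N\cup\{N'\}$, and $Y=\operatorname{Res}(x)$ by the same fact.

(iii) Take an apartment of $\operatorname{Res}(x)$ containing $L,\pi,S$. It is a cube with vertex $L$, edge $\pi$ and face $S$. Choose a point other than $x$ on each of its eight lines. By (i), the images of two of these points are non-orthogonal exactly when the lines are antipodal. So the eight images span a non-degenerate subspace orthogonal to $\varepsilon(x)$, and together with $\varepsilon(x)$ they are independent.

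It follows that $[\pi]$ is a plane. Further, $L$ and its three neighbours span a 4-dimensional subspace, so do the four lines of the face, and these two subspaces meet in a 3-space. They are contained in $[L^\perp]$ and $[x^\perp\cap S]$, respectively. The latter are singular by the standing hypothesis and Fact 4.2(ii), and lie in $Q_x$. So equality holds. □

**Lemma 6.3** *Let $x$ be regular, and let $x\in L\subseteq S$ for a line $L$ and a symplecton $S$.*

*(i) At most one point of $L$ is not regular.*

*(ii) If $\varepsilon(S)\subseteq Q_x$, then $Q_y=Q_x$ for every regular $y\in L$.*

*(iii) If $\varepsilon(S)\not\subseteq Q_x$, then $\dim[S]=5$, and the points of $S$ mapped into $Q_x$ are exactly those of $x^\perp\cap S$.*

*Proof* Choose $v\in L^\perp\setminus S$ and put $S_0=\{u\in S:u\sim v\}$. For each $y\in L$, the set $y^\perp\cap S$ contains points special to $v$, and no points opposite $v$, by Fact 4.2(iii). Taking $y=x$ shows that the subspace $S_0$ is proper. If $y$ is not regular, then $y^\perp\cap S\subseteq S_0$, so $S_0=y^\perp\cap S$. This holds for at most one $y$, proving (i).

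If $y$ is regular, take $u\in y^\perp\cap S$ special to $v$. Then $u\not\sim v$, and in the situation of (ii) both images lie in $Q_x\cap Q_y$. So $Q_x=Q_y$.

Finally, $x^\perp\cap S$ is a maximal subspace of $S$ and $\dim[x^\perp\cap S]=4$. This gives (iii). □

### 6.2 Large symplecta

Call a symplecton $S$ *large* if it contains a regular point and $\dim[S]=5$. The image of a large symplecton lies in no quad.

**Lemma 6.4** *If one symplecton is large, then all points are regular and all symplecta are large.*

*Proof* Let $S$ be large, let $x\in S$ be regular, and let $y\in S\setminus x^\perp$. Then $\varepsilon(y)\notin Q_x$ by Lemma 6.3(iii). We show that $y$ is regular.

Choose non-collinear points $m,w\in x^\perp\cap y^\perp$, and a plane through $ym$ not contained in $S$. The points of this plane mapped into $Q_x$ form a proper subspace. A plane is not a union of two lines, so it contains a point $z\notin S$ with $\varepsilon(z)\notin Q_x$. By Fact 4.2(iii), $z$ is special to both $x$ and $w$.

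Next choose a plane through $xm$ not contained in $S$. The lines $mx$ and $mz$ are opposite in $\operatorname{Res}(m)$, so this plane contains a point $n\notin xm$ symplectic to $z$. By Fact 4.2(iii), $\{n,w\}$ is a special pair in $x^\perp$, and so $n\not\sim w$. We have $z\sim n$. If also $z\sim w$, then Fact 4.1(ii) gives $\varepsilon(z)\in Q_x$, which is false. So $z\not\sim w$. As $\{z,w\}$ is a special pair in $y^\perp$, the point $y$ is regular.

By Fact 4.3(i), all points of $S$ are regular. Let $S'$ share a plane with $S$, and let $x,x'$ be distinct points of that plane. If $S'$ is not large, then $\varepsilon(S')\subseteq Q_x$, and so $Q_x=Q_{x'}$, by Lemma 6.3. Part (iii) of that lemma, applied to $S$, now gives $x^\perp\cap S=x'^\perp\cap S$, which is absurd. So $S'$ is large, and Fact 4.2(iv) completes the proof. □

**Lemma 6.5** *If no symplecton is large, then $\varepsilon$ is degenerate.*

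*Proof* **Case 1** *There is a regular point $x$.* Put $Z=\varepsilon^{-1}(Q_x)$, and let $R$ be the set of regular points $y$ with $Q_y=Q_x$. Let $y\in R$. By Lemma 6.3, $Z$ contains every symplecton through $y$, and each line through $y$ has at most one point outside $R$.

We claim that $Z$ contains every point $z$ special to $y$. Let $m$ be the common neighbour of $y$ and $z$. In a plane through $ym$, choose $y'\in R$ off the line $ym$. The lines through $m$ contained in $Z$ form a subspace of $\operatorname{Res}(m)$. It contains the lines not opposite $my$ and the lines not opposite $my'$. These are two distinct maximal subspaces, so $m^\perp\subseteq Z$. The claim follows.

Thus $Z$ contains every point that is not opposite some point of $R$. Let $z$ be opposite $x$. Choose $y\in R\setminus\{x\}$ collinear with $x$, and a line $M$ through $z$ opposite $xy$. The points of $M$ not opposite $x$ and not opposite $y$, respectively, are distinct and lie in $Z$. Hence $z\in Z$, and $\varepsilon(\Gamma)\subseteq Q_x$.

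**Case 2** *No point is regular.* Then $x\sim y$ for all non-opposite $x,y$. If the image is not in a singular subspace, there are opposite points $x_0\not\sim y_0$. A plane through $x_0$ contains a line of points not opposite $y_0$. So $\varepsilon(x_0)$ and $\varepsilon(y_0)$ lie in a quad $Q$. Call a pair $\{x,y\}$ *good* if $x\not\sim y$ and both images lie in $Q$. Good pairs are opposite.

Let $\{x,y\}$ be good, let $L$ be a line through $x$, and let $m$ be the point of $L$ not opposite $y$. Then $x\sim m\sim y$, so $\varepsilon(m)\in Q$ and $\varepsilon(L)\subseteq Q$. Moreover $x'\not\sim y$ for all $x'\in L\setminus\{m\}$. Hence a good pair remains good when one point is replaced by a collinear point that is opposite the other.

Now let $x'$ be any point collinear with $x$. On a line through $y$ opposite $xx'$, choose $y'$ opposite both $x$ and $x'$. Then $\{x,y'\}$ is good, and hence so is $\{x',y'\}$. By connectivity every point belongs to a good pair, so $\varepsilon(\Gamma)\subseteq Q$. □

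Together, the last three lemmas give the following.

**Proposition 6.6** *Suppose $\varepsilon$ is non-degenerate. Then all points are regular and all symplecta span 5-spaces. For points $x,u$ of a common symplecton,*
$$\varepsilon(u)\in Q_x\iff u\perp x.\tag{2}$$

## 7 Proof of Theorem 1

In this section $\Delta=\mathsf E_{6,1}(\mathbb K)$, and $\varepsilon$ is non-degenerate with singular symplecta.

### 7.1 A map on chambers

Let $s_1,\dots,s_6$ be the Coxeter generators of $W(\mathsf E_6)$. Let $j:W(\mathsf F_4)\to W(\mathsf E_6)$ send the generators belonging to points, lines, planes and symplecta to $s_1s_6$, $s_3s_5$, $s_4$ and $s_2$, respectively. This is the usual folding. It is injective, sends reduced words to reduced words, and sends the longest element to the longest element [8, Appendix]. We write $\delta$ for the Weyl distance in both buildings.

For a chamber $C=(x,L,\pi,S)$ of $\Gamma$, put
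$$\iota(C)=\bigl(\varepsilon(x),\,[S],\,[L],\,[\pi],\,[L^\perp],\,Q_x\bigr).$$

**Lemma 7.1** *Each $\iota(C)$ is a chamber of $\Delta$, and $\delta(\iota C,\iota D)=j(\delta(C,D))$ for all chambers $C,D$.*

*Proof* The subspace $[x^\perp\cap S]$ lies in the 5-space $[S]$, so it is a $4'$-space of $Q_x$. By Lemma 6.2(iii), $[L^\perp]$ belongs to the other family and meets $[S]$ in a 3-space. So $\iota(C)$ is a chamber.

As $j$ preserves reduced words, it suffices to prove the formula for adjacent chambers. We must show that changing one element of $C$ changes every entry of $\iota(C)$ that is defined by it.

- If $x$ changes, then so does $\varepsilon(x)$, and so does $Q_x$ by (2).
- If $L$ changes, then so does $[L]$, since $[\pi]$ is a plane. We have $[L^\perp]\subseteq Q_y$ for all $y\in L$. By (2), the points of $S$ mapped into $[L^\perp]$ are those of $L^\perp\cap S$. So $[L^\perp]$ changes too.
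- In the same way, the points of $S$ mapped into $[\pi]$ are those of $\pi^\perp\cap S=\pi$. So $[\pi]$ changes with $\pi$.
- Let $S'\neq S$ contain $\pi$. Choose $u\in S\setminus\pi$ and $v\in S'\setminus\pi$ collinear with different lines of $\pi$ through $x$. They form a special pair in $x^\perp$, so $u\not\sim v$ and $[S]\neq[S']$. □

The next proof adapts that of [16, Theorem 4.1.1].

**Lemma 7.2** *Let $\iota,\iota'$ be maps on chambers which both satisfy the formula of Lemma 7.1. If they agree on a chamber, on all chambers adjacent to it, and on one chamber opposite it, then $\iota=\iota'$.*

*Proof* Call a chamber *saturated* if the maps agree on it and on all its neighbours. We claim that if $E$ is saturated and the maps agree on a chamber $F$ opposite $E$, then $F$ is saturated.

Let $F'$ be $s$-adjacent to $F$. There is a chamber $E'$ in the $s$-panel of $E$ with $\delta(E',F')=w_0s$, where $w_0$ is the longest element. Then $\delta(\iota E',\iota F')=j(w_0)j(s)$. Now $j(s)$ is the longest element of the standard parabolic subgroup $W_J$ generated by its factors. So $j(w_0)j(s)$ is the shortest element of $j(w_0)W_J$. Hence $\iota F'$ is the projection of $\iota E'$ onto the $J$-residue of $\iota F$. The same holds for $\iota'$, and the claim follows.

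In particular there are opposite saturated chambers $E,F$. Let $E'$ be adjacent to $E$. By thickness, some chamber $F'$ equal or adjacent to $F$ is opposite both $E$ and $E'$. By the claim $F'$ is saturated, and then so is $E'$. By connectivity all chambers are saturated. □

### 7.2 The isomorphism type of $\Gamma$

Fix a symplecton $S$. By (2), condition (1) holds, so Lemma 5.2 provides a field $k$ and a semilinear map $\lambda:U\to V$. A *frame* of $S$ is the set of six points of an apartment of $S$.

**Lemma 7.3** *The map $\varepsilon$ sends each frame of $S$ to a basis of $[S]$. The kernel of $\lambda$ is the radical of $f$ and has codimension 6. The space $\Gamma$ is a model space.*

*Proof* For $p$ in a frame, the hyperplane $[p^\perp\cap S]$ of $[S]$ contains the images of exactly five points of the frame. So the six images form a basis, and the six hyperplanes are its coordinate hyperplanes. They have empty intersection.

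Let $H\subseteq U$ be the span of the frame and $H'$ its orthogonal complement for $f$. Then $U=H\oplus H'$. By Fact 4.4, $\lambda$ maps $H'$ into the subspace underlying each of the six hyperplanes, so $\lambda(H')=0$. Since $\lambda$ is injective on $H$, we get $\ker\lambda=H'$. This holds for every frame, and every point lies in a frame. So $H'$ is the radical of $f$.

This excludes the spaces $\mathsf F_{4,1}(\mathbb F,\mathbb A)$ with $\mathbb A$ not inseparable. All other spaces with planes over a field are model spaces. □

### 7.3 End of the proof

The above also applies to $\varepsilon_0$. The field embedding belonging to $\varepsilon_0|_S$ is an automorphism of $k$, since $\varepsilon_0$ is full. We can therefore choose $\tau:k\to\mathbb K$ so that $\varepsilon'=\varepsilon_\tau$ is induced on $S$ by a semilinear map $\lambda'$ with the same field embedding as $\lambda$. Let $\iota'$ be the chamber map of $\varepsilon'$. We compose $\varepsilon'$ with elements of $G(\mathbb K)$ in three steps.

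*Step 1.* Take opposite chambers $C=(x,L,\pi,S)$ and $D$, spanning an apartment $\Sigma$. Their images are opposite by Lemma 7.1, so we may assume $\iota C=\iota'C$ and $\iota D=\iota'D$. Let $\mathscr A$ be the apartment spanned by these images. Each chamber $E$ of $\Sigma$ lies on a minimal gallery from $C$ to $D$. So $\iota E$ and $\iota'E$ lie in $\mathscr A$, at the same Weyl distance from $\iota C$, and they coincide.

The pointwise stabiliser $T$ of $\mathscr A$ in $G(\mathbb K)$ is identified with $(\mathbb K^\times)^6$ by the simple roots $\alpha_1,\dots,\alpha_6$. The $i$-panel of $\iota C$ is a projective line with $0,\infty$ in $\mathscr A$, and $t\in T$ acts on it as multiplication by $\alpha_i(t)$. On $[S]$, the group $T$ induces all diagonal projectivities, and the action does not depend on $\alpha_2(t)$.

*Step 2.* The maps $\varepsilon$ and $\varepsilon'$ agree on the frame $\Sigma\cap S$. The maps $\lambda$ and $\lambda'$ have the same kernel and the same field embedding, so they differ by a diagonal transformation. After applying an element of $T$, we have $\varepsilon=\varepsilon'$ on $S$.

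For $p\in S$, the quad $Q_p$ is the unique quad through the $4'$-space $[p^\perp\cap S]$. For distinct collinear $p,p'\in S$, we have $[(pp')^\perp]=Q_p\cap Q_{p'}$ by Fact 4.1(iv). Hence $\iota$ and $\iota'$ agree on all chambers containing $S$.

*Step 3.* Let $\Pi$ be the projective plane whose points are the planes through $L$ and whose lines are the symplecta through $L$. By Lemma 7.1, both maps send $\Pi$ injectively into one residue of type $\{2,4\}$ of $\Delta$, which is a projective plane. They agree on the triangle $\Sigma\cap\Pi$, and on all points of its side $S$.

Choose a line $S_1$ of $\Pi$ through $\pi$ which is not a side of the triangle. Apply an element $t\in T$ with $\alpha_i(t)=1$ for $i\neq2$, chosen so that the two maps agree on $S_1$. This preserves Steps 1 and 2. The elements of $\Pi$ on which the maps agree are closed under joins and intersections. They include all points of $S$ and two points off $S$, so they exhaust $\Pi$. In particular, $\iota$ and $\iota'$ agree on all chambers containing $x$, $L$ and $\pi$.

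Now $\iota$ and $\iota'$ agree on $C$, on its neighbours and on $D$. Lemma 7.2 gives $\varepsilon=\varepsilon'$, so the original morphism has the form $g\circ\varepsilon_\tau$.

It remains to prove uniqueness. The cross-ratios on the image of a line determine $\tau$. Suppose $g\in G(\mathbb K)$ fixes $\varepsilon(\Gamma)$ pointwise. Then it fixes every $\iota(E)$, so $g\in T$. By Lemma 7.1 and the thickness of $\Gamma$, it fixes three chambers in each panel of $\iota C$. So $\alpha_i(g)=1$ for all $i$, and $g=1$. □

## 8 Non-standard embeddings; proofs of Theorem 2 and Corollary 3

Let $\mathsf G$ be the split simply connected group of type $\mathsf E_7$ over a field $\mathbb K_0$. Let $\mathfrak g$ be its Lie algebra, with Chevalley root vectors $e_\alpha$ and root elements $u_\alpha=x_\alpha(1)$. The points of $\mathsf E_{7,1}(\mathbb K_0)$ are the conjugates of the spaces $\langle e_\alpha\rangle$ in $\mathbb P(\mathfrak g)$.

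The coefficient of the seventh simple root defines a grading $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$. The points in $\mathbb P(\mathfrak g_1)$ form a para, which is $\mathsf E_{6,1}(\mathbb K_0)$ in its usual embedding. Let $\rho:\mathfrak g\to\mathfrak g_1$ be the projection.

Over any extension of $\mathbb K_0$, the map $\rho$ sends each point to zero or to a point of this para. Indeed, let $P$ be the parabolic subgroup stabilising $\ker\rho$. By the Bruhat decomposition, every point has the form $p\langle e_\alpha\rangle$ with $p\in P$. Moreover $\rho(pe_\alpha)=l\rho(e_\alpha)$, where $l$ is the Levi component of $p$.

**Lemma 8.1** *Let $Z$ be a line or a quad of $\mathsf E_{7,1}(\mathbb K_0)$, and let $z\notin Z$ be a point. There is $h\in\mathsf G(\mathbb K_0)$ such that $hZ\subseteq\mathbb P(\mathfrak g_1)$ and $\rho\circ h$ is injective on $\langle Z,z\rangle$.*

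*Proof* Choose a para containing $Z$. This flag and $z$ lie in a common apartment. So we may assume that $\langle Z\rangle$ is spanned by root vectors of degree 1 and that $z=\langle e_\gamma\rangle$. The elements $u_\eta$ with $\eta$ of degree 1 fix $\mathfrak g_1$ pointwise. We look for a product $h$ of such elements with $\rho(he_\gamma)\notin\langle Z\rangle$.

If $\gamma$ has degree 1, take $h=1$.

If $\gamma$ has degree 0, there are six roots $\eta$ of degree 1 for which $\gamma+\eta$ is a root. The vectors $\rho(u_\eta e_\gamma)=\pm e_{\gamma+\eta}$ span a singular 5-space, which is not contained in $\langle Z\rangle$.

If $\gamma$ has degree $-1$, then $\rho(u_{-\gamma}e_\gamma)=\pm e_{-\gamma}$. Let $\zeta$ be one of the ten roots of degree 1 orthogonal to $\gamma$. The quad through $\langle e_\zeta\rangle$ and $\langle e_{-\gamma}\rangle$ contains another pair of orthogonal roots $\eta,\eta'$. These satisfy $\eta+\eta'=\zeta-\gamma$, and $\rho(u_\eta u_{\eta'}e_\gamma)=\pm e_\zeta$. We obtain eleven independent vectors, whereas $\langle Z\rangle$ has vector dimension at most 10. □

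**Proposition 8.2** *There are an extension $\mathbb K$ of $\mathbb K_0$ and an embedding $\varepsilon:\mathsf E_{7,1}(\mathbb K_0)\to\mathsf E_{6,1}(\mathbb K)$ with the following property. If $x,y$ are non-collinear points of a quad $Z$, and $z\notin Z$, then $\varepsilon(x)$ and $\varepsilon(y)$ are non-collinear and no quad contains $\varepsilon(x)$, $\varepsilon(y)$ and $\varepsilon(z)$. If $\mathbb K_0$ is finite, $\mathbb K$ can be chosen finite.*

*Proof* Consider the following conditions on an element $h$ of $\mathsf G$.

- For each pair $(Z,z)$ as in Lemma 8.1, the map $\rho\circ h$ is injective on $\langle Z,z\rangle$.
- For each non-collinear pair $x,y$ in a quad, $\rho(hx)$ and $\rho(hy)$ are non-collinear points.

Each single condition defines an open subset of $\mathsf G$ over $\mathbb K_0$, which is non-empty by Lemma 8.1. As $\mathsf G$ is geometrically irreducible, all conditions hold for its generic point $h$, defined over the function field $\mathbb K=\mathbb K_0(\mathsf G)$. If $\mathbb K_0$ is finite, there are only finitely many conditions, and they hold simultaneously at a point $h$ over a finite extension $\mathbb K$.

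Put $\varepsilon(x)=\rho(hx)$. The first conditions, for $Z$ a line, show that $\varepsilon$ is an embedding. Let $x,y,Z,z$ be as in the statement, and let $Q$ be the quad through $\varepsilon(x)$ and $\varepsilon(y)$. The points $x,y$ and their common neighbours span $\langle Z\rangle$, and are mapped into $Q$. Comparing dimensions, $\varepsilon(Z)$ spans $\langle Q\rangle$. The first condition for $(Z,z)$ now gives $\varepsilon(z)\notin Q$. □

**Corollary 8.3** *If $\mathbb A$ is associative, then $\Gamma=\mathsf F_{4,1}(\mathbb F,\mathbb A)$ has a non-degenerate embedding in some $\mathsf E_{6,1}(\mathbb K)$ in which no symplecton is singular. If $\Gamma$ is finite, $\mathbb K$ can be chosen finite.*

*Proof* We use the usual inclusions of long root geometries
$$\mathsf F_{4,1}(\mathbb K_0,\mathbb K_0)\subseteq\mathsf E_{6,2}(\mathbb K_0)\subseteq\mathsf E_{7,1}(\mathbb K_0).$$
If $\mathbb A$ is a commutative field, take $\mathbb K_0=\mathbb A$. When $\mathbb A=\mathbb F$ or $\mathbb A$ is inseparable, $\Gamma$ lies in the first geometry [16, 10.3]. When $\mathbb A$ is separable quadratic, $\Gamma$ lies in the second by Galois descent. If $\mathbb A$ is quaternion, take a separable quadratic splitting field $\mathbb K_0$; then $\Gamma$ lies in the third by Galois descent [15].

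All these inclusions preserve the mutual positions of points. So symplectic pairs of $\Gamma$ are non-collinear pairs in quads, and $\Gamma$, which has opposite points, lies in no quad. Now apply Proposition 8.2. □

*Proof of Theorem 2* Proposition 5.3 and Theorem 1 show that (c) implies (a), and (a) clearly implies (b). The embeddings of Corollary 8.3 are neither degenerate nor standard. This shows that (b) implies (c), and proves the last assertion. □

*Proof of Corollary 3* The symplecta are singular, by assumption or by the proof of Proposition 5.3. So the embedding is $g\circ\varepsilon_\tau$. Extend the polarity defining $\varepsilon_0$ to $\mathbb K$ and conjugate it by $g$. This gives a symplectic polarity $\theta$ as required.

Let $\theta'$ be another one. The image of an absolute point contains all absolute lines through that point. So both polarities map $\varepsilon(x)$ to $Q_x$, for all $x\in\Gamma$. Symplectic polarities are conjugate [4, Theorem 2], hence linear. So $\theta\theta'$ belongs to $G(\mathbb K)$ and fixes $\varepsilon(\Gamma)$ pointwise. By Theorem 1 it is trivial.

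If $\operatorname{char}\mathbb F=2$, then $\Gamma\cong\mathsf F_{4,1}(\mathbb F,\mathbb F^{1/2})$. The embedding of Corollary 8.3 does not satisfy the conclusion, as its symplecta are not singular. □

*Remark 8.4* Degenerate embeddings do occur. Compose $\varepsilon_0$ with a linear map onto a plane of $\mathsf E_{6,1}(\mathbb K)$ whose matrix entries are algebraically independent over $k$. This map is injective on every subspace of vector dimension 3 defined over $k$. So the result is an embedding of the model space in a plane.

## 9 Proof of Theorem 4

By Proposition 5.3, all symplecta are singular, so Proposition 6.6 applies. For each symplecton $S$, let $\Pi_S$ be the para containing the 5-space $[S]$.

Let $x\in S$. The $4'$-space $[x^\perp\cap S]$ lies in a quad of $\Pi_S$, and by Fact 4.1(iii) this quad is $Q_x$. Suppose $S$ and $S'$ share a plane, and let $x,y$ be distinct points of it. Then $Q_x\neq Q_y$ by (2), and both quads lie in $\Pi_S$ and in $\Pi_{S'}$. So $\Pi_S=\Pi_{S'}$ by Fact 4.1(iv).

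By Fact 4.2(iv), the image of $\varepsilon$ lies in a single para. As a morphism into this para, $\varepsilon$ is non-degenerate and has singular symplecta. By Theorem 1 it is standard. □
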